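\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The Neumann problem for Monge-Amp\`ere type equations]
{A short proof of the second derivative estimate in the Neumann problem
for Monge-Amp\`ere type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the global second derivative estimate of
Jiang, Trudinger and Xiang for regular Monge-Amp\`ere type equations with a
semilinear Neumann condition. The Hessian is tested on $n+1$ fixed vector fields,
each tangential or normal at the boundary, and is bounded at the maximum point of
one auxiliary function. Neither a preliminary double normal estimate nor the
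correction term of Lions, Trudinger and Urbas is needed. The proof uses less
smoothness of the boundary data and also covers semilinear oblique conditions.
\end{abstract}

\maketitle

\section{Introduction}\label{Section 1}

This paper concerns second derivative bounds for the Neumann problem
\begin{align}
\det[D^2u-A(x,u,Du)]&=B(x,u,Du) &&\text{in }\Omega,\label{eq}\\
D_\nu u&=\varphi(x,u) &&\text{on }\partial\Omega.\label{bc}
\end{align}
Here $\Omega\subset\R^n$ is a bounded domain with unit inner normal $\nu$, the
function $A=A(x,z,p)$ takes values in the symmetric $n\times n$ matrices, and
$B=B(x,z,p)$ and $\varphi=\varphi(x,z)$ are scalar. We write
$Mu=D^2u-A(\cdot,u,Du)$ and call $u\in C^2(\bar\Omega)$ \emph{elliptic} if $Mu>0$
on $\bar\Omega$. For a solution of \eqref{eq} with $B$ positive up to the boundary,
this is the same as $Mu>0$ in $\Omega$.

We recall the hypotheses of Jiang, Trudinger and Xiang \cite{JTX}. Put
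$A_{ij,k}=D_{p_k}A_{ij}$ and $A_{ij,kl}=D^2_{p_kp_l}A_{ij}$. The matrix $A$ is
\emph{regular} if
\begin{equation}\label{regular}
A_{ij,kl}(x,z,p)\xi_i\xi_j\eta_k\eta_l\ge0\quad\text{whenever }\xi\perp\eta.
\end{equation}
The functions $A$, $B$, $\varphi$ are \emph{non-decreasing} if $D_zA\ge0$,
$B_z\ge0$, $\varphi_z\ge0$ respectively. The domain is \emph{uniformly $A$-convex
with respect to $u$} if there is $\delta_0>0$ such that
\begin{equation}\label{convex}
\big(D_i\nu_j-A_{ij,k}(\cdot,u,Du)\nu_k\big)\tau_i\tau_j\le-\delta_0|\tau|^2
\quad\text{on }\partial\Omega
\end{equation}
for all tangent vectors $\tau$. Finally, a \emph{supersolution} is a function
$\bar u$ with
\begin{equation}\label{super}
\det M\bar u\le B(\cdot,\bar u,D\bar u)\ \text{ in }\Omega,\qquad
D_\nu\bar u=\varphi(\cdot,\bar u)\ \text{ on }\partial\Omega.
\end{equation}

\begin{Theorem}\label{Th1.1}
Let $\partial\Omega\in C^3$, $A,B\in C^2(\bar\Omega\times\R\times\R^n)$ and
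$\varphi\in C^2(\partial\Omega\times\R)$. Assume that $A$ is regular, that $B>0$,
that $A,B,\varphi$ are non-decreasing, and that there is an elliptic supersolution
$\bar u\in C^2(\bar\Omega)$. If $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ is an
elliptic solution of \eqref{eq}--\eqref{bc} for which \eqref{convex} holds, then
\begin{equation}\label{bound}
\sup_\Omega|D^2u|\le C,
\end{equation}
with $C$ depending only on $n,A,B,\Omega,\bar u,\varphi,\delta_0$ and
$|u|_{1;\Omega}$.
\end{Theorem}

This is \cite[Theorem 1.1]{JTX}, where $\partial\Omega\in C^{3,1}$ and
$\varphi\in C^{2,1}$ are assumed. Classical solvability is deduced from it in
\cite[Section 3]{JTX} by the method of continuity, and we do not repeat that
deduction.

The proof in \cite{JTX} follows the scheme that Lions, Trudinger and Urbas
\cite{LTU} introduced for the Monge-Amp\`ere equation. First, a barrier in a
boundary strip bounds $D_{\nu\nu}u$ on $\partial\Omega$ by
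$C(1+\sup|D^2u|)^{(n-2)/(n-1)}$. Next, a weighted second derivative is maximised
over all points and all unit directions, with a correction term to handle directions
that are neither tangential nor normal. Because of that term the maximising direction
need not be an eigenvector of $Mu$, and the interior calculation requires a further
perturbation argument. Jiang and Trudinger returned to the estimate in \cite{JT21} to
give a complete proof, again starting from a double normal estimate. The same two
stages appear for Hessian equations in Ma and Qiu \cite{MQ} and in the recent work
of Lyu \cite[Lemma 2.2]{Lyu}.

Our proof has one stage and rests on two observations.
\begin{itemize}
\item Since $Mu$ is positive, it is controlled by its values on any spanning family
of vectors. We use the normal and the tangential projections of the coordinate
vectors. Mixed directions never occur, so no correction term is required.
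\item If the maximum occurs on $\partial\Omega$ for the normal field, the first
order conditions there control the third derivatives in the once differentiated
equation. Condition \eqref{convex}, used at that point only, then gives the bound.
This replaces the double normal estimate.
\end{itemize}

The remaining ingredients are adapted from earlier work, and we prove them in full.
The interior calculation is of Pogorelov type, as in \cite{TW}, and differentiation
along variable vector fields is used for strictly regular $A$ in
\cite[Section 4]{JTX}. The exponential barrier is due to Jiang, Trudinger and Yang
\cite{JTY}. Our derivation of it, and the way we express \eqref{regular}, follow
\cite[Section 2]{JT17}. We also let this barrier absorb a first order error, much as
torsion terms are absorbed for the complex Monge-Amp\`ere equation by the device of
Phong and Sturm \cite{PS}. The use of the differentiated equation at a boundary
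maximum has a precedent for umbilic boundaries in conformal geometry \cite{Chen}.

Theorem \ref{Th1.1} is proved in Section \ref{Section 2}, where the only results
quoted from elliptic theory are the strong maximum principle and Hopf's lemma. In
Section \ref{Section 3} we record what the same proof gives for oblique boundary
conditions.

\section{Second derivative estimates}\label{Section 2}

Constants $C$ depend only on the quantities listed in Theorem \ref{Th1.1}, and
$O(f)$ is a scalar, vector or matrix of norm at most $Cf$. Repeated indices
$i,j,k,l,r$ are summed from $1$ to $n$. Subscripts on $u$ denote derivatives, and
$H(\xi,\eta)=H_{ij}\xi_i\eta_j$ for a matrix $H$. We fix $\rho\in C^3(\bar\Omega)$
equal to the distance to $\partial\Omega$ near $\partial\Omega$, extend the normal
by $\nu=D\rho$, and extend $\varphi$ to a function in $C^2(\bar\Omega\times\R)$.

Let $w=Mu$, let $\{w^{ij}\}$ be its inverse, and put
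$\cT=\operatorname{trace}w^{-1}$. As $\det w=B$ lies between two positive constants,
\begin{equation}\label{T}
1\le C\cT,\qquad |w|\le C\cT^{n-1}.
\end{equation}
We write \eqref{eq} as $\log\det w=\tilde B$, where $\tilde B=\log B$, and use the
linearized operator
\[
\cL=w^{ij}(D_{ij}-A_{ij,k}D_k)-\tilde B_{p_k}D_k,
\]
with coefficients evaluated at $(\cdot,u,Du)$. Directly, and by differentiating the
equation once, we have
\begin{equation}\label{once}
\cL u=O(\cT),\qquad \cL u_k=O(\cT).
\end{equation}
These relations hold on $\bar\Omega$, since $u\in C^3(\bar\Omega)$.

The regularity of $A$ will enter only through the inequality
\begin{equation}\label{reg}
w^{ij}A_{ij,kl}(\cdot,u,p)\eta_k\eta_l\ge-C|\eta|\,|w^{-1}\eta|,
\qquad \eta\in\R^n,\ |p|\le C.
\end{equation}
To see it, let $\xi$ be a unit vector and apply \eqref{regular} to the projection of
$\xi$ onto $\eta^\perp$. This gives
$A_{ij,kl}\xi_i\xi_j\eta_k\eta_l\ge-C|\eta||\xi\cdot\eta|$. Now let $\xi$ run through
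an orthonormal eigenbasis of $w$, divide by the eigenvalues, and add.

We test the Hessian on the $C^2$ vector fields
\begin{equation}\label{fields}
X_0=\nu,\qquad X_m=e_m-\nu_mX_0\quad(1\le m\le n).
\end{equation}
On $\partial\Omega$ we have $X_0\cdot\nu=1$, so $X_1,\dots,X_n$ are tangential. Put
\[
S_m=D^2u(X_m,X_m)+C_0,\qquad S=\max_{0\le m\le n}S_m,
\]
where $C_0$ is fixed so that $S_m\ge w(X_m,X_m)+1$ for all $m$. Since $w>0$, we have
$w(e_m,e_m)\le2w(X_m,X_m)+2\nu_m^2w(X_0,X_0)$, and hence
\begin{equation}\label{S}
|w|+|D^2u|\le CS\quad\text{on }\bar\Omega.
\end{equation}

The corresponding first order quantities are
\[
h_0=X_0\cdot Du-\varphi(\cdot,u),\qquad h_m=X_m\cdot Du\quad(1\le m\le n).
\]
The product rule, \eqref{once} and $w^{-1}D^2u=I+w^{-1}A=O(\cT)$ give, on
$\bar\Omega$ and for $0\le m\le n$,
\begin{equation}\label{h}
Dh_m=wX_m+O(1),\qquad \cL h_m=O(\cT).
\end{equation}
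By \eqref{S} we also have
\begin{equation}\label{third}
D^2h_0=D^3u(X_0,\cdot,\cdot)+O(S),\qquad DS_m=D^3u(X_m,X_m,\cdot)+O(S).
\end{equation}
The boundary condition says that $h_0=0$ on $\partial\Omega$. Thus $Dh_0=\mu\nu$
there, with $\mu=X_0\cdot Dh_0$. Comparing this identity with \eqref{h}, and
differentiating it along a tangent vector $\tau$, we obtain on $\partial\Omega$
\begin{equation}\label{bdry}
wX_0=\mu\nu+O(1),\qquad \mu=S_0+O(1),\qquad
D^2h_0(\tau,\tau)=\mu\,(D_i\nu_j)\tau_i\tau_j.
\end{equation}

The first lemma constructs the weight. In it, $C_N$ denotes constants that may also
depend on $N$ and $\delta_1$.

\begin{Lemma}\label{weight}
Suppose that $\bar u\ge u$ and that, for some $\delta_1>0$,
\begin{equation}\label{ubar}
D^2\bar u-A(\cdot,u,D\bar u)\ge\delta_1I\ \text{ in }\Omega,\qquad
X_0\cdot D(\bar u-u)\ge0\ \text{ on }\partial\Omega.
\end{equation}
Then for each $N\ge1$ there is $\Psi\in C^2(\bar\Omega)$ such that
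\begin{align}
&\cL\Psi\ge N\big(S+\cT+|w^{-1}D\Psi|\big)-C_N&&\text{in }\Omega,\label{P1}\\
&N\le X_0\cdot D\Psi\le C_N&&\text{on }\partial\Omega,\label{P2}\\
&D\Psi=wY+Z,\qquad |\Psi|+|Y|+|Z|\le C_N&&\text{on }\bar\Omega,\label{P3}
\end{align}
for some vector fields $Y$ and $Z$.
\end{Lemma}

\begin{proof}
The operator $\cL_Nf=\cL f-N|w^{-1}Df|$ is superadditive and positively homogeneous.
We may therefore treat separately the three terms of
\[
\Psi=Nq+\sigma\rho+\kappa e^{K\psi},\qquad
q=\frac12\sum_{m=0}^nh_m^2,\qquad \psi=\bar u-u,
\]
where $K,\sigma,\kappa$ are positive constants to be chosen. Clearly
$\cL_N\rho\ge-C_N\cT$, and $X_0\cdot D\rho=1$ on $\partial\Omega$.

By \eqref{h}, we have $Dq=wV+O(1)$ with $V=\sum_mh_mX_m$, and
\[
\cL q=\sum_m\big(w^{ij}D_ih_mD_jh_m+h_m\cL h_m\big)\ge\sum_mw(X_m,X_m)-C\cT.
\]
Hence $\cL_Nq\ge S-C_N\cT$. On $\partial\Omega$ the vector $V$ is tangential, because
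$h_0=0$. So \eqref{bdry} gives $X_0\cdot Dq=V\cdot wX_0+O(1)=O(1)$ there.

Next, by \eqref{ubar}, Taylor's formula in $p$, and \eqref{reg},
\begin{align*}
\cL\psi&\ge\delta_1\cT-C
+w^{ij}\big[A_{ij}(\cdot,u,D\bar u)-A_{ij}(\cdot,u,Du)-A_{ij,k}D_k\psi\big]\\
&\ge\delta_1\cT-C-C|w^{-1}D\psi|.
\end{align*}
Since $|w^{-1}D\psi|^2\le\cT w^{ij}D_i\psi D_j\psi$ and $\psi\ge0$, Cauchy's
inequality shows that, for $K$ sufficiently large,
\[
\cL_Ne^{K\psi}=Ke^{K\psi}\big(\cL_N\psi+Kw^{ij}D_i\psi D_j\psi\big)
\ge Ke^{K\psi}\big(\tfrac12\delta_1\cT-C\big)\ge\cT-C_N.
\]
Also $X_0\cdot De^{K\psi}\ge0$ on $\partial\Omega$, by \eqref{ubar}.

We now choose $\sigma$ so that $X_0\cdot D(Nq+\sigma\rho)\ge N$ on $\partial\Omega$,
and then $\kappa$ so large that \eqref{P1} holds. Then \eqref{P2} follows, and so
does \eqref{P3} with $Y=NV$.
\end{proof}

The second lemma gives the errors that the weight has to dominate.

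\begin{Lemma}\label{log}
There is a constant $C_1$ such that, at each point where $S_m=S$,
\begin{align}
\cL\log S_m&\ge-C_1\big(S+\cT+|w^{-1}D\log S_m|\big)
&&\text{in }\Omega,\ \ 0\le m\le n,\label{L1}\\
X_0\cdot D\log S_m&\ge-C_1&&\text{on }\partial\Omega,\ \ 1\le m\le n.\label{L2}
\end{align}
\end{Lemma}

\begin{proof}
For $m\ge1$ the field $X_m$ is tangential, so \eqref{third} and \eqref{bdry} give
\[
X_0\cdot DS_m=D^2h_0(X_m,X_m)+O(S)=O(S)\quad\text{on }\partial\Omega.
\]
This proves \eqref{L2}.

For \eqref{L1}, write $X_m=X=(X^1,\dots,X^n)$. Let $\xi$ be the constant vector
equal to $X$ at the point in question, and let
$R_{ik}=D_\xi w_{ik}=u_{ik\xi}+O(S)$. Differentiating the equation twice in the
direction $\xi$, we find
\[
\cL u_{\xi\xi}=w^{ij}w^{kl}R_{ik}R_{jl}+w^{ij}A_{ij,kl}u_{k\xi}u_{l\xi}
+O(S\cT+S^2).
\]
The second term on the right is at least $-CS\cT$ by \eqref{reg}, since
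$Du_\xi=O(S)$ and $w^{-1}Du_\xi=O(\cT)$. By the product rule,
\[
\cL S_m=\cL u_{\xi\xi}+4w^{ij}R_{ik}D_jX^k+O(S\cT).
\]
We complete the square with $E_{ik}=R_{ik}+2w_{kr}D_iX^r$:
\[
w^{ij}w^{kl}E_{ik}E_{jl}
=w^{ij}w^{kl}R_{ik}R_{jl}+4w^{ij}R_{ik}D_jX^k+4w^{ij}w(D_iX,D_jX).
\]
The last term is $O(S\cT)$, and therefore
\[
\cL S_m\ge w^{ij}w^{kl}E_{ik}E_{jl}-CS(S+\cT).
\]
As $w(\xi,\xi)\le S$, the Cauchy-Schwarz inequality gives
$w^{-1}\ge S^{-1}\xi\otimes\xi$. Moreover, by \eqref{third},
\[
E_{ik}\xi_k=D_iS_m+O(S)=S(g_i+b_i),\qquad\text{where }g=D\log S_m,\ \ b=O(1).
\]
It follows that
\begin{align*}
\cL\log S_m&\ge w^{ij}(g_i+b_i)(g_j+b_j)-w^{ij}g_ig_j-C(S+\cT)\\
&\ge2b\cdot w^{-1}g-C(S+\cT),
\end{align*}
which is \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.1}]
We first check the hypotheses of Lemma \ref{weight}. If $\psi=\bar u-u$ is constant
there is nothing to prove, so suppose it is not. The matrix
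$\{a^{ij}\}=\int_0^1[(1-t)Mu+tM\bar u]^{-1}dt$ is continuous and positive on
$\bar\Omega$, and
\[
a^{ij}(M\bar u-Mu)_{ij}=\log\det M\bar u-\log\det Mu
\le\tilde B(\cdot,\bar u,D\bar u)-\tilde B(\cdot,u,Du).
\]
Thus $a^{ij}D_{ij}\psi+b^kD_k\psi-c\psi\le0$ with bounded coefficients, and $c\ge0$
because $A$ and $B$ are non-decreasing. By the strong maximum principle and Hopf's
lemma \cite[Theorem 3.5, Lemma 3.4]{GT}, a negative minimum of $\psi$ could occur
only at a boundary point, and with $D_\nu\psi>0$. But at such a point
$D_\nu\psi=\varphi(\cdot,\bar u)-\varphi(\cdot,u)\le0$. Hence $\bar u\ge u$. The
monotonicity of $A$ and $\varphi$ now gives \eqref{ubar}, with $\delta_1$ the least
eigenvalue of $M\bar u$ on $\bar\Omega$.

Take $\Psi$ from Lemma \ref{weight} with $N=C_1+1$. Let $x_0$ be a maximum point of
$\log S+\Psi$ on $\bar\Omega$. By \eqref{S} and \eqref{P3}, it suffices to bound
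$S(x_0)$. Choose $m$ with $S_m(x_0)=S(x_0)$. Then
\[
v=\log S_m+\Psi\in C^2(\Omega)\cap C^1(\bar\Omega)
\]
also has its maximum at $x_0$. All calculations below take place at this point.

\medskip
\textbf{Case 1.} $x_0\in\Omega$. Here $D\log S_m=-D\Psi$, so adding \eqref{P1} and
\eqref{L1} gives $0\ge\cL v\ge S-C$.

\medskip
\textbf{Case 2.} $x_0\in\partial\Omega$. If $m\ge1$, then \eqref{P2} and \eqref{L2}
give $X_0\cdot Dv\ge1$. This is impossible, as $X_0$ points into $\Omega$. Hence
$m=0$. By \eqref{bdry} we may assume that $\mu\ge S/2$, since otherwise $S\le C$. Put
\[
\gamma=w^{-1}\nu,\qquad \zeta=2\gamma-(\gamma\cdot\nu)X_0.
\]
Applying $w^{-1}$ to the first relation in \eqref{bdry}, we get
$\mu\gamma=X_0+O(\cT)$, and so
\begin{equation}\label{gamma}
S|\gamma|\le C\cT.
\end{equation}

Consider the symmetric matrix
\[
H_{ij}=D_{ij}h_0-A_{ij,k}D_kh_0+\delta_0\mu\,\delta_{ij}.
\]
By $Dh_0=\mu\nu$, \eqref{bdry} and \eqref{convex}, it is non-positive on the tangent
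space. The matrix $\{H(X_i,X_j)\}_{1\le i,j\le n}$ is therefore non-positive.
Substituting $X_i=e_i-\nu_iX_0$, we obtain
\begin{equation}\label{key}
w^{ij}H_{ij}-H(X_0,\zeta)=w^{ij}H(X_i,X_j)\le0.
\end{equation}
The first term is bounded below by the differentiated equation \eqref{h}:
\begin{equation}\label{lower}
w^{ij}H_{ij}=\cL h_0+\tilde B_{p_k}D_kh_0+\delta_0\mu\cT
\ge\tfrac12\delta_0S\cT-C(S+\cT).
\end{equation}
For the second term, note that $\zeta\cdot\nu=w^{ij}\nu_i\nu_j>0$. So $\zeta$ points
into $\Omega$, and $\zeta\cdot Dv\le0$. By \eqref{P3} and \eqref{P2},
\[
\zeta\cdot D\Psi=2\nu\cdot Y+2\gamma\cdot Z-(\gamma\cdot\nu)X_0\cdot D\Psi
=O(1+|\gamma|).
\]
Since $HX_0=DS_0+O(S)$ by \eqref{third}, we conclude from \eqref{gamma} that
\begin{equation}\label{upper}
H(X_0,\zeta)\le\zeta\cdot DS_0+CS|\gamma|
\le-S\,\zeta\cdot D\Psi+CS|\gamma|\le C(S+\cT).
\end{equation}
Together, \eqref{key}, \eqref{lower} and \eqref{upper} give $S\cT\le C(S+\cT)$, so
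that $\min\{S,\cT\}\le C$. By \eqref{T}, a bound for $\cT$ also bounds $S$. Thus
$S(x_0)\le C$ in every case, and \eqref{bound} follows.
\end{proof}

\subsection*{Remark on Lemma \ref{weight}}
Near the boundary $2q=|Du-\varphi(\cdot,u)\nu|^2$. We use this in place of the
customary $|Du|^2$ because its normal derivative on $\partial\Omega$ does not involve
$D_{\nu\nu}u$. We recall a modification of this kind from \cite{JT21}, although we
have not been able to check it against that text, and we claim no novelty for it.

\section{Oblique boundary value problems}\label{Section 3}

We now replace \eqref{bc} by
\begin{equation}\label{obl}
D_\beta u=\varphi(x,u)\quad\text{on }\partial\Omega,
\end{equation}
where $\beta\in C^2(\partial\Omega;\R^n)$ and $\beta\cdot\nu>0$. Second derivative
bounds are known here when $A=0$ and $\beta$ is close to $\nu$ in $C^1$ \cite{U98},
when $A$ is strictly regular \cite[Section 4]{JTX}, and under strong monotonicity
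conditions in $z$ \cite{JT17}. Our proof requires instead a function $\bar u$ as in
\eqref{ubar}.

\begin{Theorem}\label{Th3.1}
Let $\Omega,A,B,\varphi$ have the smoothness assumed in Theorem \ref{Th1.1}, with
$A$ regular and $B>0$. Let $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ be an elliptic
solution of \eqref{eq}, \eqref{obl} for which \eqref{convex} holds. Suppose that
$\bar u\in C^2(\bar\Omega)$ and $\delta_1>0$ satisfy
\begin{equation}\label{ubar2}
D^2\bar u-A(\cdot,u,D\bar u)\ge\delta_1I\ \text{ in }\Omega,\qquad
D_\beta\bar u\ge D_\beta u\ \text{ on }\partial\Omega.
\end{equation}
Then \eqref{bound} holds, with $C$ depending also on $\beta$ and $\delta_1$.
\end{Theorem}

\begin{proof}
Dividing \eqref{obl} by $\beta\cdot\nu$, we may assume that $\beta\cdot\nu=1$. Adding
a constant to $\bar u$ preserves \eqref{ubar2}, so we may also assume that
$\bar u\ge u$. In \eqref{fields}, take for $X_0$ a $C^2$ extension of $\beta$. The
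only properties of $X_0$ used in Section \ref{Section 2} were that it is $C^2$ and
that $X_0\cdot\nu=1$ and $h_0=0$ on $\partial\Omega$. Monotonicity and \eqref{super}
served only to verify the hypotheses of Lemma \ref{weight}, which now hold by
assumption. The rest of the proof is unchanged.
\end{proof}

Some hypothesis of this kind is needed. For $A=0$ and $n\ge3$, Pogorelov's function
$u=(1+x_1^2)|x'|^{2-2/n}$, where $x'=(x_2,\dots,x_n)$, yields singular solutions of
smooth oblique problems in a small ball about the origin; see \cite{U95,Wang}. In that
situation $\beta$ is parallel to the $x_1$-axis at the two poles, and $Du$ vanishes
there. Condition \eqref{ubar2} would then make $t\mapsto\bar u(te_1)$ uniformly
convex, with non-negative derivative at the left endpoint and non-positive derivative
at the right endpoint. No such function exists, so these examples do not conflict
with Theorem \ref{Th3.1}.

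\end{document}
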